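\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem*{Theor}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theo]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Short proofs for idempotent subrings and Ext algebras]{Short proofs of the Ingalls--Paquette theorems on idempotent subrings and Ext algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $e$ be an idempotent in a basic semiperfect Noetherian ring $A$, and let $Y(e)$ be the Yoneda ring of the top of $eA$. Ingalls and Paquette proved that when $Y(e)$ is Artinian of finite global dimension, the global dimensions of $A$ and $(1-e)A(1-e)$ are both finite or both infinite. We give a self-contained proof consisting of one induction and one estimate that is applied twice. We also replace the long proof of their second theorem, on graded algebras, by a short argument with a Koszul complex. This argument shows that one of their hypotheses can be dropped.
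\end{abstract}

\maketitle

\section{Introduction}

Finiteness of the global dimension is a fragile property. It can be lost, and it can be gained, when a ring is replaced by an idempotent subring. Since such a subring has fewer simple modules, it is useful to know when neither happens. This question and its relatives have been studied by Auslander, Platzeck and Todorov \cite{APT}, Green, Madsen and Marcos \cite{GMM}, Ingalls and Paquette \cite{IP1, IP2}, Bravo and Paquette \cite{BP}, and Klapproth \cite{Kl}.

\medskip

Let $A$ be a semiperfect ring that is Noetherian on both sides. As in \cite{IP2}, we take $A$ to be basic. For an idempotent $e$ of $A$, put
$$\Gamma=(1-e)A(1-e), \qquad S_e=eA/e\,{\rm rad}A, \qquad Y(e)=\Ext^*_A(S_e,S_e).$$
Our first aim is a short proof of the main theorem of \cite{IP2}.

\begin{Theor}[Ingalls--Paquette]
If $Y(e)$ is an Artinian ring of finite global dimension, then $\gldim A<\infty$ is equivalent to $\gldim \Gamma<\infty$.
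\end{Theor}

The original proof first develops minimal left approximations in the derived category \cite[Section 3]{IP2}. It then uses the existence of graded projective covers over $Y(e)$ and the theorem that the global dimension of a semiperfect Noetherian ring is attained on a simple module. It treats the simple modules one at a time, and the converse direction has two cases. We need none of this. For one implication, an induction on projective dimension over $Y(e)$ shows that the single $\Gamma$-module $A(1-e)$ has finite projective dimension. For the other, we apply one estimate first on the left and then on the right. This also gives an explicit bound for $\gldim A$.

Two ideas of Ingalls and Paquette are kept: syzygies over $Y(e)$ are realized by cones, and Tor is used to change sides \cite[Propositions 4.1 and 4.3]{IP2}. The first is an instance of an Adams resolution; see \cite{Ch}, and \cite{ABIM} for differential graded modules. For this theorem, then, the gain is a shorter route with fewer tools, not a new mechanism.

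\medskip

The longest argument in \cite{IP2} is the proof of its second theorem, which concerns graded algebras. There our method is different, and it proves more.

\begin{Theor}
Let $A$ be a finite dimensional positively graded algebra over which $S_e$ has a linear projective resolution. If $\gldim\Gamma<\infty$, then $\gldim Y(e)<\infty$.
\end{Theor}

In \cite[Theorem 5.5]{IP2}, this conclusion is reached under the further hypothesis $\gldim A<\infty$, through five lemmas and an analysis of the cohomology of a tower of total complexes. We use instead that $Y(e)$ acts on the linear resolution of $S_e$ by actual chain maps. This gives an exact functor from graded $A$-modules to complexes of $Y(e)$-modules, and the theorem follows by induction on injective dimension over $\Gamma$. The functor is a variant of the classical Koszul duality functor \cite{Pr, BGS}, and the inductive step is dual to the step in Klapproth's construction of resolutions over $\Gamma$ \cite[Construction 2.1]{Kl}. The two-out-of-three theorem of \cite{IP2} is recovered as Corollary \ref{CorThree}.

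\medskip

No result of \cite{IP1, IP2} is used in our proofs. References to numbered statements follow the arXiv versions of the papers cited.

\section{Preliminaries and conventions}

We keep the hypotheses on $A$ made in the introduction, and abbreviate
$$f=1-e,\quad J={\rm rad}A,\quad S=S_e,\quad Y=Y(e),\quad Y^i=\Ext_A^i(S,S),\quad Y^+=\textstyle\bigoplus_{i>0}Y^i.$$
Modules are right modules unless we say otherwise. The zero module has projective and injective dimension $-1$. We write $\add M$ for the class of direct summands of finite direct sums of copies of $M$. A complex is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated projective modules.

\medskip

The ring $\Gamma=fAf$ is Noetherian on both sides and has radical $fJf$; see \cite[\S 21]{Lam}. For a ring that is Noetherian on both sides, the left and right global dimensions agree, and both equal the supremum of the projective dimensions of the finitely generated modules \cite{Aus}. The functor $M\mapsto Mf$ from $A$-modules to $\Gamma$-modules is exact.

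Since $A$ is basic, $A/J$ is a product of division rings, and the image of $e$ in it is central. So $S$ is a direct factor of the ring $A/J$. In particular, $S$ is an $A$-bimodule, it is isomorphic to $Ae/Je$ as a left module, and $Sf=fS=0$.

\medskip

A complex $X=(\cdots\to X_i\to X_{i-1}\to\cdots)$ of finitely generated projective modules is \emph{minimal} if each differential has its image in the radical. Finitely generated $A$-modules have minimal projective resolutions, and the length of a minimal resolution is the projective dimension. Every bounded complex of finitely generated projective $A$-modules is homotopy equivalent to a bounded minimal one. Indeed, a differential whose image is not in the radical has an invertible component between two indecomposable summands. Row and column operations then split off a contractible complex, and this can happen only finitely often.

The following standard observation holds equally for left modules.

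\begin{Lemma}\label{LemmaMin}
Let $X$ be a minimal complex over $A$.
\begin{enumerate}[$(1)$]
\item For each $i$, the three conditions $X_i\in\add fA$, $H^i\Hom_A(X,S)=0$ and $H_i(X\otimes_AS)=0$ are equivalent.
\item If all $X_i$ lie in $\add fA$, then $Xf$ is a minimal complex of projective $\Gamma$-modules, and $X_if=0$ only if $X_i=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The complexes $\Hom_A(X,S)$ and $X\otimes_AS$ have zero differential. Hence each condition in (1) says that $X_i/X_iJ$ has no simple summand in common with $S$. In (2), we have $X_if\in\add\Gamma$ and $X_i=X_ifA$. The latter gives the last assertion, and also $X_iJf=(X_if)(fJf)$, which gives minimality.
\end{proof}

\section{Comparing the global dimensions of $A$ and $\Gamma$}

In this section, we prove the first theorem, beginning with the passage from $A$ to $\Gamma$. For a perfect complex $X$ over $A$, put
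$$G(X)=\textstyle\bigoplus_{i\in\Z}\Hom(X,S[i]),$$
where morphisms are taken in the derived category. Composition makes $G(X)$ a graded left $Y$-module, and it is finitely generated even over $Y^0$.

\begin{Lemma}\label{LemmaCone}
Assume that $\pd_AS<\infty$, and let $X$ be a perfect complex over $A$ with $\pd_YG(X)<\infty$. Then $Xf$ is perfect over $\Gamma$.
\end{Lemma}

\begin{proof}
We use induction on $p=\pd_YG(X)$. If $G(X)=0$, take $X$ bounded and minimal and apply Lemma \ref{LemmaMin}.

Let $p\ge0$. Splitting homogeneous generators of $G(X)$ into components, we obtain a morphism
$$u=(u_j)\colon X\longrightarrow Z=S_1[n_1]\oplus\cdots\oplus S_r[n_r],$$
with each $S_j$ a simple summand of $S$, such that $G(u)\colon G(Z)\to G(X)$ is surjective. Choose one with $r$ least. The $Y$-module $G(Z)=\bigoplus_j\Ext_A^*(S_j,S)$ is projective, and the kernel $R$ of $G(u)$ consists of the $(y_j)$ with $\sum_j y_ju_j=0$.

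We check that $\pd_YR<p$, which is clear if $p>0$. In a homogeneous element $(y_j)$ of $R$, no $y_j$ is a non-zero homomorphism $S_j\to S$. Such a map has a left inverse, so $u_j$ would factor through the other components and could be omitted. Thus $R\subseteq Y^+G(Z)$. If $p=0$, then $R$ is also a direct summand of $G(Z)$, so $R=Y^+R$. As $Y^+$ is nilpotent, $R=0$.

Now let $X'$ be the cone of $u$. It is perfect, and $G(X')\cong R$ because $G(u)$ is surjective. By induction, $X'f$ is perfect. Since $Zf=0$, we have $X'f\cong Xf[1]$.
\end{proof}

\begin{Prop}\label{PropDown}
If $\gldim A$ and $\gldim Y$ are finite, then $\gldim\Gamma$ is finite.
\end{Prop}

\begin{proof}
Lemma \ref{LemmaCone} with $X=A$ gives $\pd_\Gamma Af<\infty$. Any $\Gamma$-module $N$ is isomorphic to $Mf$, where $M=N\otimes_\Gamma fA$. Multiplying a projective resolution of $M$ by $f$, we resolve $N$ by summands of direct sums of copies of $Af$. Hence $\pd_\Gamma N\le \gldim A+\pd_\Gamma Af$.
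\end{proof}

The passage from $\Gamma$ to $A$ rests on the following estimate.

\begin{Lemma}\label{LemmaTor}
Let $\gamma,n\ge0$ be integers with $\gldim\Gamma\le\gamma$. If $M$ is a finitely generated right $A$-module with $\Tor_i^A(M,S)=0$ for all $i>n$, then $\pd_AM\le n+\gamma+1$. The same bound holds for a finitely generated left module $M$ with $\Tor_i^A(S,M)=0$ for all $i>n$.
\end{Lemma}

\begin{proof}
Let $P$ be a minimal projective resolution of $M$. By Lemma \ref{LemmaMin}, we have $P_i\in\add fA$ for $i>n$, and $\cdots\to P_{n+2}f\to P_{n+1}f$ is a minimal projective resolution of a $\Gamma$-module. Its length is at most $\gamma$. So $P_if=0$, and hence $P_i=0$, for $i>n+\gamma+1$. The left-hand version is symmetric.
\end{proof}

\begin{Prop}\label{PropUp}
Let $\gamma,\ell\ge0$ be integers such that $\gldim\Gamma\le\gamma$ and $Y^i=0$ for all $i>\ell$. Then $\gldim A\le 2\gamma+\ell+2$.
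\end{Prop}

\begin{proof}
Lemma \ref{LemmaMin}(1), applied to a minimal resolution of the right module $S$, shows that $\Tor_i^A(S,S)=0$ for $i>\ell$. By Lemma \ref{LemmaTor}, the \emph{left} module $S$ has projective dimension at most $n=\ell+\gamma+1$. Every finitely generated right module $M$ therefore has $\Tor_i^A(M,S)=0$ for $i>n$. A second application of Lemma \ref{LemmaTor} gives $\pd_AM\le n+\gamma+1$.
\end{proof}

\begin{Remark}
For $\ell=0$ this is the bound $\gldim A\le2\gldim\Gamma+2$ of \cite{IP1}.
\end{Remark}

The first theorem of the introduction follows at once.

\begin{Theo}\label{TheoMain}
If $Y$ is an Artinian ring of finite global dimension, then $\gldim A<\infty$ is equivalent to $\gldim \Gamma<\infty$.
\end{Theo}

\begin{proof}
The descending chain of ideals $\bigoplus_{j\ge i}Y^j$ becomes stationary, so $Y^i=0$ for large $i$. Now apply Propositions \ref{PropDown} and \ref{PropUp}.
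\end{proof}

\section{Graded algebras and linear resolutions}

In this section, $A=\bigoplus_{j\ge0}A(j)$ is a finite dimensional graded algebra over a field $k$, and $A(0)$ is a product of copies of $k$. After conjugating $e$, we may suppose that $e\in A(0)$. Then $\Gamma$ is graded, and $S=eA(0)$ lies in degree $0$. We assume that $S$ has a \emph{linear} resolution $(P,d)$, that is, a graded projective resolution in which $P_i$ is finitely generated in degree $i$. This resolution is minimal, so $Y^n=\Hom_A(P_n,S)$. We do not assume that it is finite. Graded $A$-modules and $\Gamma$-modules are taken to be finite dimensional.

\medskip

We first make $Y$ act on $P$.

\begin{Lemma}\label{LemmaLift}
Each $y\in Y^n$ has a unique lift to a chain map $\tilde y=(P_{n+i}\to P_i)_{i\ge0}$ that is homogeneous of degree $-n$. The assignment $y\mapsto\tilde y$ respects sums and products.
\end{Lemma}

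\begin{proof}
The map $y\colon P_n\to S$ is homogeneous of degree $-n$, so the comparison theorem for graded modules provides a lift. Two lifts differ by a homotopy made of maps $P_{n+i}\to P_{i+1}$ of degree $-n$. These maps vanish, since they send the generators of $P_{n+i}$ into $P_{i+1}(i)=0$. Sums and Yoneda products are represented by sums and composites of lifts, so the last assertion follows from uniqueness.
\end{proof}

For a graded $A$-module $M$ and $c\in\Z$, put
$$K^c(M)=\textstyle\bigoplus_{i\ge0}\{\varphi\in\Hom_A(P_i,M)\mid \varphi(P_i(i))\subseteq M(c)\}.$$
The $i$-th summand consists of the homogeneous maps of degree $c-i$. Hence $\varphi\mapsto\varphi\circ d$ sends $K^c(M)$ to $K^{c+1}(M)$. By Lemma \ref{LemmaLift}, the rule $\varphi\cdot y=\varphi\circ\tilde y$ makes each $K^c(M)$ a right $Y$-module, and this action commutes with the differential. Thus $K$ is an exact functor from graded $A$-modules to bounded complexes of right $Y$-modules. The complex $K(M)$ is just $\Hom_A(P,M)$ with a new grading, so its total cohomology is $\Ext_A^*(S,M)$. In particular, $K(S)$ is $Y$ placed in degree $0$.

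\begin{Lemma}\label{LemmaKoszul}
Let $M$ be a graded $A$-module such that $Mf$ has finite injective dimension over $\Gamma$. Then $K(M)$ is perfect over $Y$.
\end{Lemma}

\begin{proof}
Call $M$ \emph{good} if $K(M)$ is perfect. Since $K$ is exact, if two terms of a short exact sequence are good, then the third is good. We use induction on the injective dimension of $Mf$.

If $Mf=0$, then the graded composition factors of $M$ are degree shifts of summands of $S$. The functor $K$ sends each of them to a summand of $Y$ placed in a single degree. So $M$ is good.

Otherwise, let $Mf\subseteq E$ be a graded injective envelope over $\Gamma$, and put $I=\Hom_\Gamma(Af,E)$. The complex $\Hom_A(P,I)\cong\Hom_\Gamma(Pf,E)$ is exact, because $Pf$ resolves $Sf=0$ and $E$ is injective. So $I$ is good. By adjunction, there is a graded map $\alpha\colon M\to I$ that restricts to the inclusion of $Mf$ in $If=E$. Thus $(\ker\alpha)f=0$, while $(\coker\alpha)f=E/Mf$ has smaller injective dimension than $Mf$. By induction, $\ker\alpha$ and $\coker\alpha$ are good. Hence $\im\alpha$ is good, and so is $M$.
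\end{proof}

We can now prove the second theorem of the introduction.

\begin{Theo}\label{TheoGraded}
If $\gldim\Gamma<\infty$, then $\gldim Y<\infty$.
\end{Theo}

\begin{proof}
Let $M$ be the graded injective envelope of $S$ over $A$. Then $\Ext_A^*(S,M)=\Hom_A(S,M)=Y^0$. So the map $Y=K(S)\to K(M)$ identifies the cohomology of $K(M)$ with $Y/Y^+$, placed in degree $0$. By Lemma \ref{LemmaKoszul}, the module $Y/Y^+$ has finite projective dimension.

It remains to recall that $\gldim Y=\pd_Y(Y/Y^+)$. When $Y$ is finite dimensional, this holds because $Y^+$ is its radical. In general, since $Y^0$ is a product of copies of $k$, the minimal graded projective resolution of $Y$ as a bimodule has terms $Y\otimes_{Y^0}\Tor_i^Y(Y^0,Y^0)\otimes_{Y^0}Y$. Its length is therefore $\pd_Y(Y/Y^+)$, and tensoring it with any left or right $Y$-module gives a projective resolution of that module.
\end{proof}

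\begin{Remark}
The theorem does cover algebras of infinite global dimension. In the example of \cite[Remark 4.4]{IP2}, the algebra $A$ is given by an oriented triangle with radical square zero, and $e$ is primitive. There $\gldim A=\infty$, while $\Gamma$ is hereditary and $Y$ is a polynomial ring in one variable.
\end{Remark}

We conclude with the second theorem of Ingalls and Paquette in its original form. It applies to every idempotent of a finite dimensional Koszul algebra.

\begin{Cor}\label{CorThree}
Let $A$ be a finite dimensional positively graded algebra over which $S_e$ has a linear projective resolution. If two of the statements below hold, then all three hold.
\begin{enumerate}[$(1)$]
\item $\gldim A<\infty$.
\item $\gldim\Gamma<\infty$.
\item $\dim_kY(e)<\infty$ and $\gldim Y(e)<\infty$.
\end{enumerate}
\end{Cor}

\begin{proof}
Under (3), statements (1) and (2) are equivalent by Theorem \ref{TheoMain}. Statement (1) gives $\dim_kY(e)<\infty$, and statement (2) gives $\gldim Y(e)<\infty$ by Theorem \ref{TheoGraded}.
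\end{proof}

\begin{thebibliography}{99}

\bibitem{Aus} M. Auslander, \emph{On the dimension of modules and algebras III. Global dimension}, Nagoya Math. J. \textbf{9} (1955), 67--77.

\bibitem{APT} M. Auslander, M. I. Platzeck and G. Todorov, \emph{Homological theory of idempotent ideals}, Trans. Amer. Math. Soc. \textbf{332} (1992), 667--692.

\bibitem{ABIM} L. L. Avramov, R.-O. Buchweitz, S. B. Iyengar and C. Miller, \emph{Homology of perfect complexes}, Adv. Math. \textbf{223} (2010), 1731--1781.

\bibitem{BGS} A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem{BP} D. Bravo and C. Paquette, \emph{Idempotent reduction for the finitistic dimension conjecture}, arXiv:1902.00317.

\bibitem{Ch} J. D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

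\bibitem{GMM} E. L. Green, D. O. Madsen and E. N. Marcos, \emph{Cohomological comparison theorem}, arXiv:1405.1278.

\bibitem{IP1} C. Ingalls and C. Paquette, \emph{Homological dimensions for co-rank one idempotent subalgebras}, arXiv:1405.5429.

\bibitem{IP2} C. Ingalls and C. Paquette, \emph{Homological behavior of idempotent subalgebras and Ext algebras}, arXiv:1703.08725.

\bibitem{Kl} C. Klapproth, \emph{A method for constructing minimal projective resolutions over idempotent subrings}, arXiv:2111.03311.

\bibitem{Lam} T. Y. Lam, \emph{A first course in noncommutative rings}, second edition, Graduate Texts in Mathematics 131, Springer, 2001.

\bibitem{Pr} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\end{thebibliography}

\end{document}
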